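\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}} \def\CC{{\mathbb C}}
\def\HH{\mathcal H} \def\VV{\mathcal V} \def\DD{\mathcal D}
\def\PP{\mathcal P} \def\WW{\mathcal W} \def\FF{\mathcal F}
\def\Ev{E_{\rm vac}} \def\Dm{\Delta_{\rm mod}}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\QED{\hspace*{\fill}$\square$\medskip}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1:} {\sl #2}\medskip}
\def\pf{\noindent{\it Proof:} }

\title{\bf Stationary states and eigenstate thermalization \\ in two-dimensional conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a unitary two-dimensional conformal field theory with discrete
spectrum and polynomial energy bounds, primary fields of non-integer
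weight have vanishing expectation value in every stationary state. If
there are no currents beyond the Virasoro algebra and $c\geq3$, all
non-trivial primary fields have vanishing expectation value in the
thermodynamic limit of \emph{every} sequence of heavy primary states.
This is the strong diagonal form of the eigenstate thermalization
hypothesis, without a rate of convergence. We deduce that the limit
state depends only on the central charges and the energy densities.
\end{abstract}

\section{Introduction}

Eigenstate thermalization \cite{De,Sr} is the standard explanation for
the approach to equilibrium in isolated quantum systems. The
hypothesis (ETH) says that local observables cannot distinguish highly
excited eigenstates with the same densities of conserved quantities.
In its strong form, it is asserted for all eigenstates rather than for
most of them \cite{BKL}.

For conformal field theory (CFT), it was formulated by Lashkari,
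Dymarsky and Liu \cite{LDL1,LDL2}. In two dimensions, let $\xi$ be a
normalized Virasoro primary state of dimension $\Delta$, let
$\phi\neq1$ be a primary field of weights $(h,\bar h)$, and let
$C_{\xi\phi\xi}$ be the diagonal structure constant. On a circle of
radius proportional to $\sqrt\Delta$, the state has fixed energy
density, and the expectation value of $\phi$ is proportional to
$\Delta^{-(h+\bar h)/2}C_{\xi\phi\xi}$. The thermal expectation value
of $\phi$ on the line is zero. Thermalization in the thermodynamic
limit therefore means
\be\label{eth}
 C_{\xi\phi\xi}=o\big(\Delta^{(h+\bar h)/2}\big)
 \quad\hbox{as $\Delta\to\infty$, uniformly in $\xi$.}
\ee
In \cite{LDL1,LDL2} this is assumed, with an exponentially small
error, as the definition of a chaotic theory. It is then argued that
all heavy primaries look locally like one universal state.

The available results concern other quantities. Modular covariance
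controls \emph{averages} of $C_{\xi\phi\xi}$ \cite{KM,CMMT} and gives
lower bounds \cite{Pal}, but an average cannot exclude exceptional
states. The fields of the vacuum family have been compared with
ordinary and generalized Gibbs ensembles \cite{BDDP,DP}. Among
stationary states on the line, the KMS state at a given temperature is
known to be unique in completely rational theories \cite{CLTW}. For
individual structure constants, ETH has remained a conjecture, see
\cite[Sect.~3]{CDTW}.

We shall prove (\ref{eth}), under the general assumptions listed in
Sect.~\ref{sec:stat}, in the following two cases (Prop.~5):

(i) in every theory, for every $\phi$ with $h\notin\ZZ$;

(ii) for every $\phi\neq1$, if the theory has no currents beyond the
Virasoro algebra and $c\geq3$.

\noindent
In case (ii), convergence to the universal state follows. We do not
assume chaos, large central charge, a sparse spectrum, a twist gap, or
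modular invariance. We do not obtain the conjectured exponential rate.

In Sect.~\ref{sec:stat}, we consider an arbitrary stationary state in
which $\phi$ has a non-zero expectation value. Averaging $\phi$ along
light rays then produces a local \emph{chiral} field. A quantum energy
inequality bounds the short distance exponents of its correlation
functions. Positivity at the vertices of a regular polygon then forces
the weight to be an integer, and the two-point function to be as
singular as that of a current.

In Sect.~\ref{sec:heavy}, we turn to heavy primary states. We show
that the operator product expansion converges uniformly in these
states. The singularity just found then amounts to long-range order in
a Virasoro vacuum block. Using geometric modular action, we realize
this block in a rotation invariant state of two free currents, where
long-range order is impossible.

\section{Stationary states}\label{sec:stat}

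We make the following assumptions. The first is the usual Euclidean
setting, cf.\ \cite{PRER,AMT}, and the others specify its Minkowski
counterpart.

\smallskip
(A1) The Hilbert space $\HH$ carries commuting unitary positive-energy
Virasoro representations $L_n,\bar L_n$ with central charges
$c,\bar c$. The operator $D=L_0+\bar L_0$ has compact resolvent and
kernel $\CC\Omega$, and $L_0-\bar L_0$ has integer spectrum. Each
vector $O$ in the span $\VV$ of the eigenvectors of $D$ corresponds to
a field, denoted $Y(O,z)$ in radial quantization. The Euclidean
correlation functions are single-valued, symmetric and reflection
positive, and satisfy the conformal Ward identities. The operator
product expansion (OPE) of fields at distinct points of the open unit
disc converges in $\HH$.

(A2) Put $z=iu$, $\bar z=iv$, with light ray coordinates $u,v$, and
identify $\HH$ with the Hilbert space of the Minkowski theory by the
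Cayley map $z\mapsto\frac{1+z}{1-z}$. The boundary values $\phi(u,v)$
of the primary fields, and the energy densities $T(u),\bar T(v)$, are
Wightman fields on the invariant domain $\DD=C^\infty(D)$. They are
diffeomorphism covariant and commute for $(u-u')(v-v')<0$. We
normalize $T$ by
\be\label{cov}
 i[T(a),\phi(u,v)]=\big(a(u)\partial_u+h\,a'(u)\big)\phi(u,v),
\ee
so that $P=\int T$ and $\bar P=\int\bar T$ generate the translations.

(A3) These fields satisfy polynomial energy bounds \cite{FrH} with
respect to $H=P+\bar P$. That is, for each field and each bounded
region there are $C,M,q$ with
$\|\phi(F)\eta\|\leq C\|F\|_{C^M}\|(1+H)^q\eta\|$ for all $\eta\in\DD$
and all $F$ supported in the region.

\smallskip
We write $\PP$ for the $*$-algebra on $\DD$ generated by these fields,
smeared with compactly supported test functions. It suffices to
consider hermitian primary fields $\phi$. Throughout this section, $I$
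is a bounded open interval containing $0$, as large as needed.

\subsection{Local energy bounds}

For real $a\in C_c^\infty(\RR)$, the quantum energy inequality
\cite{Fl}, \cite[Thm.~4.1]{FH} states that
\be\label{qei}
 K_a:=T(a^2)+\frac c{12\pi}\int a'^{\,2}\;\geq\;0 .
\ee
We define $\bar K_b$ in the same way. Following the method of
\cite{CTW}, we use diffeomorphisms to replace $H$ by these local
operators. Let $\phi(F)^{\lambda,s}$ be the image of $\phi(F)$ under
$(u,v)\mapsto(\lambda u,v+s)$.

\stat{Proposition 1}{Let $A=\prod_{j=1}^n\phi_j(F_j)^{\lambda,s_j}$,
where the $\phi_j$ are fields as in (A2),
$F_j\in C_c^\infty(I\times I)$, $0<\lambda\leq1$ and $s_j\in\RR$. If
$a=1$ on $I$ and $b=1$ on $\bigcup_j(I+s_j)$, then
\be\label{leb}
 \|A\eta\|\leq C\prod_j\|F_j\|_{C^M}\cdot\|(1+K_a+\bar K_b)^q\eta\|
 \qquad(\eta\in\DD),
\ee
where $C,M,q$ depend only on $I$ and on the fields.}

\pf With $H$ in place of $K_a+\bar K_b$, this follows from (A3).
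Indeed, commutators with $H$ differentiate the test functions,
translations commute with $H$, and the dilation replaces $H$ by
$\lambda P+\bar P$.

Choose $\theta\in C_c^\infty(\RR)$ with $\theta\geq0$ and
$\int\theta=1$, whose support is disjoint from that of $a$. For
$0<\eps<1$, define $\kappa$ by $\kappa(0)=0$ and
\[
 \kappa'=\frac{1+\eps}{a^2+\eps}+t_\eps\theta,\qquad
 t_\eps=\int\Big(\frac{1+\eps}{\eps}-\frac{1+\eps}{a^2+\eps}\Big)
 =O(1/\eps).
\]
This map is the identity on $I$, and equals one and the same affine
map near $\pm\infty$. It is therefore a diffeomorphism of the circle.
If $U$ implements it, the transformation law of $T$ gives
\[
 U^*PU=T(1/\kappa')+\frac c{12\pi}\int\big((\kappa'^{\,-1/2})'\big)^2 .
\]
As $\eps\to0$, we have $1/\kappa'\to a^2$ as smooth vector fields on
the circle, and the integral tends to $\int a'^{\,2}$ by dominated
convergence. Hence all powers of $U^*PU$ converge on $\DD$ to those of
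$K_a$. The analogous diffeomorphism of $v$ is a translation on each
$I+s_j$. Conjugating $A$ with both therefore only changes the $s_j$.
Apply the bound with $H$ to the conjugated operator, and let
$\eps\to0$. \QED

We call a linear functional $\psi$ on $\PP$ an \emph{admissible state}
if $\psi(1)=1$, and $\psi(A)\geq0$ whenever $A\geq0$ as a quadratic
form on $\DD$. Every pointwise limit of vector states from $\DD$ is
admissible. A \emph{stationary state} is an admissible state invariant
under the translations of $u$ and $v$.

The inequalities (\ref{qei}) and (\ref{leb}) hold in the GNS
representation of an admissible state. We denote its cyclic vector by
$\Psi$, and complete its domain in the seminorms $\|A\cdot\|$,
$A\in\PP$.

\stat{Corollary}{Let $\psi$ be stationary, $A$ as in Prop.~1, and $B$
a polynomial in smeared fields $T$. Then, uniformly in $\lambda$ and
$s_j$, and with $M$ independent of $B$,
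\be\label{unif}
 \|AB\Psi\|\leq C_B\prod_j\|F_j\|_{C^M}.
\ee}

\pf Take $b=1-\prod_j(1-a(\cdot-s_j))$. Then $\bar K_b$ is a sum of at
most $n$ commuting terms. Each is a translate of some
$\bar K_{\tilde b}$, with $\tilde b$ in a fixed bounded subset of
$C_c^\infty(\RR)$. By stationarity and (\ref{leb}), the moments of
these terms are uniformly bounded. Now expand the right-hand side of
(\ref{leb}), and use repeatedly
\be\label{comm}
 \|XX'\Psi\|^2\leq\|X^*X\Psi\|\,\|X'^*X'\Psi\|,
\ee
which holds if $X'$ commutes with $X$ and $X^*$. \QED

\subsection{Averages along light rays}

Let $\psi$ be stationary, and let $E_0$ be the projection onto the
vectors invariant under $v$-translations. Fix a real
$g\in C_c^\infty(\RR)$ with $\int g=1$, and put
\be\label{W}
 g_L=\frac1L\int_0^Lg(\cdot-s)\,ds,\qquad W(f)=E_0\,\phi(f\otimes g).
\ee
On invariant vectors, $W(f)=\lim_{L\to\pm\infty}\phi(f\otimes g_L)$ by
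the mean ergodic theorem. In the vacuum sector, such averages are
familiar from the scattering theory of waves \cite{Bu,Ta}.

The limits in (\ref{W}) can be iterated. By (\ref{unif}) with
$\lambda=1$, the vectors $A\Psi$ with varying $s_j$ have a closed
convex hull that is bounded in every seminorm. On such a set, norm
convergence implies convergence in all seminorms, because
$\|X\eta\|^2\leq\|\eta\|\|X^*X\eta\|$. By induction, every word in $W$
and $T$ is defined on $\Psi$, and gives an invariant vector in the
corresponding convex hull.

On the span of these vectors, $W$ is a hermitian field satisfying
(\ref{cov}). Moreover, (\ref{qei}) holds, and (\ref{unif}) holds for
words in $W$ and $T$. The dilation takes $W(f)$ to $W(f_\lambda)$,
where $f_\lambda(u)=\lambda^{h-1}f(u/\lambda)$.

The field $W$ is \emph{local}. Between invariant vectors,
\[
 [W(f_1),W(f_2)]=\lim_{L\to\pm\infty}
 [\phi(f_1\otimes g),\phi(f_2\otimes g_L)] .
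\]
If $f_1,f_2$ are supported in disjoint intervals, then for one of the
two signs the fields are spacelike separated except for a bounded
range of $s$. So the limit is zero.

Let $\WW_m(u)=\langle\Psi,W(u_1)\cdots W(u_m)\Psi\rangle$. For a large
even $N$, depending on $m$, put $\Pi=\prod_{i<j}(u_i-u_j)^N$ and
$\Pi^{-1}=\prod_{i<j}(u_i-u_j-i0)^{-N}$. Although the translations need
not have positive generator, the singularities have the familiar form:

\stat{Lemma}{There are a smooth symmetric function $G_m$ on $I^m$ and
a smooth function $\tilde G_m$ on $I^{m+1}$ such that
$\WW_m=G_m\Pi^{-1}$, and
\begin{multline}\label{ward}
 \langle\Psi,T(x)W(u_1)\cdots W(u_m)\Psi\rangle
 =\tilde G_m(x,u)\,\Pi^{-1}\\
 -\frac1{2\pi}\sum_j\Big(\frac h{(x-u_j-i0)^2}
 +\frac1{x-u_j-i0}\,\partial_j\Big)\WW_m .
\end{multline}}

\pf We first show that the expectation value of any word of length $m$
in $W$ and $T$ has wave front directions in the convex cone
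\[
 \Gamma_m=\Big\{p\in\RR^m:\ \sum_ip_i=0,\quad
 p_j+\dots+p_m\geq0\ \hbox{ for all }j\Big\}.
\]
The first condition follows from translation invariance. Smear the
letters $j,\dots,m$ with functions $f_l(u)e^{-ip_lu}$ supported in
$I$. Call their product $X$, and put $\mu=p_j+\dots+p_m$. If $a=1$ on
$I$, then $(K_a-\mu)X=XK_a+iX'$, where $X'$ is the sum of the terms in
which one $f_l$ is differentiated. For $\mu<0$, positivity of $K_a$
gives
\[
 |\mu|\,\|X\eta\|\leq\|XK_a\eta\|+\|X'\eta\| .
\]
Iterating this and using (\ref{unif}), we get
$\|X\Psi\|\leq C_r|\mu|^{-r}(1+|p|)^{mM}$ for every $r$. The remaining
letters contribute a polynomial factor, by the Cauchy--Schwarz
inequality. This proves the claim.

By locality, a permutation of the arguments changes $\WW_m$ by a
distribution supported in $\{\Pi=0\}$. Multiplication by $\Pi$
annihilates it on $I^m$ if $N$ exceeds its order
\cite[Thm.~2.3.3]{Ho}. So $G_m:=\Pi\,\WW_m$ is symmetric. Reversing
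the order of the arguments maps $\Gamma_m$ to $-\Gamma_m$, and
$\Gamma_m\cap-\Gamma_m=\{0\}$. Hence $G_m$ is smooth. Distributions
with wave front directions in $\Gamma_m$ can be multiplied
\cite[Thm.~8.2.10]{Ho}, and $\Pi^{-1}$ is one of them. Thus
$\WW_m=\Pi^{-1}\Pi\,\WW_m=G_m\Pi^{-1}$.

Let $\mathcal R$ be the left-hand side of (\ref{ward}) minus its second
line. Its wave front directions lie in $\Gamma_{m+1}$. By (\ref{cov}),
$\mathcal R$ is unchanged if $T(x)$ is moved to the right end and $-i0$
is replaced by $+i0$. After multiplying by $\Pi$, we may also reverse
the order of the fields $W$. The wave front directions of
$\tilde G_m:=\Pi\,\mathcal R$ therefore also lie in $-\Gamma_{m+1}$,
and we conclude as before. \QED

\subsection{Integrality of the weight}

\stat{Proposition 2}{Let $\psi$ be a stationary state, and $\phi$ a
hermitian primary field whose (constant) expectation value
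$\psi(\phi)$ is not zero. Then $h\in\ZZ$, and there is a test function
$f$ with
\be\label{ident}
 \lim_{\lambda\to0}\|W(f_\lambda)\Psi\|>0 .
\ee}

\pf \emph{Step 1: short distance exponents.} Put
$\WW_m^\lambda(u)=\lambda^{mh}\WW_m(\lambda u)$. If $Q_m$ is the first
non-zero homogeneous term in the Taylor series of $G_m$ at $0$, then
\[
 \lambda^{-\gamma_m}\WW^\lambda_m\to w_m:=Q_m\Pi^{-1}\neq0,\qquad
 \gamma_m=mh+\deg Q_m-\deg\Pi\in mh+\ZZ .
\]
If there is no such term, put $\gamma_m=\infty$. For
$A_\lambda=W(f_{1,\lambda})\cdots W(f_{n,\lambda})$ we have
$\|A_\lambda\Psi\|^2=O(\lambda^{\gamma_{2n}})$. If $\gamma_{2n}$ is
finite, this order is attained for suitable $f_j$, since $w_{2n}$
defines a non-zero positive semidefinite form.

By (\ref{unif}), all $\gamma_m\geq0$. For hermitian $X$, the
Cauchy--Schwarz inequality gives
\be\label{hoel}
 \|X\eta\|\leq\|\eta\|^{1-2^{-j}}\,\|X^{2^j}\eta\|^{2^{-j}} .
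\ee
Take $X=W(f_\lambda)$ with real $f$, and $\eta=A_\lambda\Psi$. The last
factor is bounded by (\ref{unif}). Since $j$ is arbitrary,
$\gamma_{2n+2}\geq\gamma_{2n}$. Moreover,
$|\langle\Psi,A_\lambda\Psi\rangle|\leq\|A_\lambda\Psi\|$ gives
$\gamma_{2n}\leq2\gamma_n$, and $\psi(\phi)\neq0$ gives $\gamma_1=h$.
Hence all $\gamma_{2n}$ are finite.

\emph{Step 2: $\gamma_{2n}\leq c/24$.} Scale the arguments $u_j$ in
(\ref{ward}) by $\lambda$, with $m=2n$, and multiply by
$\lambda^{2nh}$. Because $\sum_j\partial_j\WW_{2n}=0$, the second line
becomes, for $|x|\gg\lambda$,
\be\label{tail}
 -\frac1{2\pi x^2}\sum_j\Big(\frac h{(1-\lambda u_j/x)^2}
 +\frac{u_j}{1-\lambda u_j/x}\,\partial_j\Big)\WW^\lambda_{2n} .
\ee
We claim that $\tilde G_{2n}(x,\cdot)$ vanishes at $u=0$ to order at
least $\deg Q_{2n}$. Smear $x$ with a real function $b$ supported in
$I\setminus\{0\}$. For small $\lambda$, $T(b)$ commutes with
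$A_\lambda$. Then (\ref{hoel}) with $X=T(b)$, together with
(\ref{unif}), shows that the scaled left-hand side of (\ref{ward}) is
$O(\lambda^{\gamma_{2n}-\eps})$ on product test functions, for every
$\eps>0$. The term (\ref{tail}) is $O(\lambda^{\gamma_{2n}})$. Since
orders of vanishing are integers, the claim follows for $x\neq0$, and
by continuity for $x=0$. The scaled first term of (\ref{ward}) is
therefore $O(\lambda^{\gamma_{2n}})$, uniformly for $x$ near $0$.

Choose $A_\lambda$ with
$\lambda^{-\gamma_{2n}}\|A_\lambda\Psi\|^2\to C>0$. For real
$a\in C_c^\infty(0,\infty)$, put
$a_\lambda(x)=\lambda^{1/4}a(\lambda^{-1/2}x)$. The integrals
$\int a_\lambda'^{\,2}$ and $\int a_\lambda^2/x^2$ do not depend on
$\lambda$, while $\int a_\lambda^2\to0$. On the support of $a_\lambda$,
we have $\lambda u_j/x\to0$. Finally,
$\sum_j(h+u_j\partial_j)w_{2n}=\gamma_{2n}w_{2n}$ by homogeneity. Hence
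\[
 0\leq\lambda^{-\gamma_{2n}}
 \langle A_\lambda\Psi,K_{a_\lambda}A_\lambda\Psi\rangle\;\to\;
 C\Big(\frac c{12\pi}\int a'^{\,2}
 -\frac{\gamma_{2n}}{2\pi}\int\frac{a^2}{x^2}\Big).
\]
The sharp constant $\frac14$ in Hardy's inequality gives
$\gamma_{2n}\leq c/24$.

\emph{Step 3: regular polygons.} The sequence $\gamma_{2n}$ is
non-decreasing and bounded, and its increments lie in the discrete set
$2h+\ZZ$. It is therefore equal to a constant $\gamma$ for
$n\geq n_0$. By the Cauchy--Schwarz inequality, $\gamma_m\geq\gamma$
for all $m\geq2n_0$. For these $m$, redefine
$w_m=\lim\lambda^{-\gamma}\WW_m^\lambda$. This is the boundary value of
a symmetric rational function, with poles only at coinciding points.
It is homogeneous of degree $\gamma-mh$, and non-zero for even $m$. We
write $w(S)$ for its value on a set $S\subset\CC$ of $m$ points, and
$S^*$ for the complex conjugate set.

The limits inherit Wightman positivity for products of at least $n_0$
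fields. The Fourier transform of $w_m$ is supported in $\Gamma_m$, like
that of $\Pi^{-1}$. As in \cite{OS}, evaluation at points with
$0<{\rm Im}\,u_1<\dots<{\rm Im}\,u_l$ is therefore given by a Schwartz
test function. By symmetry and continuity, $w(S_1^*\cup S_2)$ is a
positive semidefinite kernel on the subsets of the upper half-plane
$\CC_+$ with at least $n_0$ points. The Cauchy--Schwarz inequality and
rationality show that, for such a set $S$,
\be\label{null}
 w(S^*\cup S)=0\quad\Longrightarrow\quad
 w(S\cup S')=0\ \hbox{ whenever } |S'|\geq n_0 .
\ee
Here and below, unions are disjoint.

Call a finite set $S$ \emph{negligible} if $w(S\cup S')=0$ for all $S'$
of sufficiently large cardinality. By homogeneity, this property is
invariant under multiplication of $S$ by non-zero complex numbers.

If $S\subset\CC_+$ and $S^*\cup S$ is negligible, then so is $S$.
Indeed, for some large $l$, the hypothesis of (\ref{null}) holds for
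$S\cup S''$, for every $l$-point set $S''\subset\CC_+$. Then
$w(S\cup S''\cup S')=0$ for $|S'|\geq n_0$, and rationality removes the
restriction $S''\subset\CC_+$.

Let $n\geq n_0$ be a power of $2$, and $\Sigma=\{u:u^{2n}=-1\}$. This
polygon is invariant under the rotation by $\pi/n$, so
\[
 w(\Sigma)=e^{i\pi\gamma/n}\,e^{-2\pi ih}\,w(\Sigma).
\]
Suppose that $h\notin\ZZ$ or $\gamma>0$. For large $n$, the phase is
not $1$, and $w(\Sigma)=0$. By (\ref{null}), the $n$ vertices in
$\CC_+$ form a negligible set. Any $2l$ consecutive vertices can be
rotated into the form $S^*\cup S$, where $S\subset\CC_+$ consists of
$l$ consecutive vertices. Halving repeatedly, we find that a single
vertex is negligible, and hence so is every non-zero point. Then
$w_m=0$ for all large $m$, a contradiction.

Thus $h\in\ZZ$ and $\gamma=0$. In particular $\gamma_2=0$, which is
(\ref{ident}). \QED

This has a consequence for quantum quenches, which were studied for
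special initial states in \cite{Ca}.

\stat{Corollary}{Let $\psi$ be an admissible state that is invariant
under space translations. If $h\notin\ZZ$, the average of the
expectation value of $\phi(F)$ over the times $0\leq t\leq\tau$ tends
to zero as $\tau\to\infty$.}

\pf Time translations act on each of $K_a$ and $\bar K_b$ like space
translations. By (\ref{leb}) and (\ref{comm}), the time translates of
$\psi$ are therefore pointwise bounded on $\PP$. Every limit point of
their averages is a stationary state. \QED

\section{Heavy primary states}\label{sec:heavy}

Let $\xi$ be a primary unit vector with weights $(k,\bar k)$ and
dimension $\Delta=k+\bar k\geq1$. Let $\xi^*$ be its conjugate, and
$C_{\xi\phi\xi}=\langle\xi,Y(\phi,1)\xi\rangle$. Put $R=\sqrt\Delta$.
Dilating $\xi$ by $R$ gives a vector state $\omega_\xi$ on $\PP$, which
describes the eigenstate on a circle of radius $R/2$. Its one-point
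functions at the origin are
\[
 \ell_\xi(O)=\frac{\langle\xi^*(R)\,O(0)\,\xi(-R)\rangle}
 {\langle\xi^*(R)\,\xi(-R)\rangle}\qquad(O\in\VV).
\]
In particular,
\be\label{onept}
 |\ell_\xi(\phi)|=(2/R)^{h+\bar h}\,|C_{\xi\phi\xi}| .
\ee

\stat{Lemma}{For each $A\in\PP$ and $O\in\VV$, the numbers
$\omega_\xi(A)$ and $\ell_\xi(O)$ are bounded uniformly in $\xi$. Let
$\psi,\ell,e,\bar e$ be the limits of $\omega_\xi$, $\ell_\xi$,
$4k/\Delta$, $4\bar k/\Delta$ along an ultrafilter with
$\Delta\to\infty$. Then $\psi$ is stationary, $\psi(\phi)=\ell(\phi)$
for primary $\phi$, and
\be\label{whit}
 \ell(L_{-n}O)=\delta_{n,2}\,e\,\ell(O),\qquad
 \ell(\bar L_{-n}O)=\delta_{n,2}\,\bar e\,\ell(O)\qquad(n\geq1).
\ee}

\pf Apply the Ward identity recursively, with the vector fields
$(1-z^2/R^2)(z-z_j)^{-1}\partial_z$. It expresses the correlation
functions of $T$ in $\omega_\xi$ as polynomials in
$(u_i-u_j-i0)^{-1}$, $u_j$, $k/R^2$, $R^{-2}$ and
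$(1+u_j^2/R^2)^{-1}$. The same holds for $\bar T$. So all moments of
$K_a+\bar K_b$ are bounded. By Prop.~1, the states $\omega_\xi$ are
pointwise bounded, and equicontinuous in the test functions.

They are invariant under the flows of $(1+u^2/R^2)\partial_u$ and
$(1+v^2/R^2)\partial_v$. These tend to the translations, so $\psi$ is
stationary. The same invariance gives
\[
 \omega_\xi(\phi(u,v))=\ell_\xi(\phi)\,
 (1+u^2/R^2)^{-h}(1+v^2/R^2)^{-\bar h},
\]
which proves the claims for primary fields. Finally, the Ward identity
for $z^{1-n}(1-z^2/R^2)\partial_z$ reads
\[
 \ell_\xi(L_{-n}O)=R^{-2}\ell_\xi(L_{2-n}O)
 +2k\,(1+(-1)^n)R^{-n}\ell_\xi(O).
\]
Induction on the level gives boundedness on $\VV$, and then
(\ref{whit}). \QED

The relations (\ref{whit}) are those of an irregular vector \cite{Ga}.
They determine $\ell$ on each Virasoro family from its value on the
primary.

\subsection{Uniform convergence of the operator product expansion}

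Let $O$ run through an orthonormal basis of $\VV$, with weights
$(h_O,\bar h_O)$ and dimensions $d_O=h_O+\bar h_O$. For a linear
functional on $\VV$, put
\[
 \|\ell\|_t^2=\sum_O|\ell(O)|^2\,t^{2d_O}.
\]

\stat{Proposition 3}{For every $t>0$, the norm $\|\ell_\xi\|_t$ is
bounded uniformly in all $\xi$ with $R\geq2t$.}

\pf For $0<r<1$, the quantity $Z(r)=\|\ell_\xi\|^2_{rR}$ is the OPE of
the four-point function of $\xi$ and $\xi^*$ at the points
$\pm r,\pm1/r$, divided by the contribution of the identity field. The
Cayley map and crossing symmetry give
\be\label{cross}
 Z(r)=(1-y)^{4\Delta}\|\eta\|^2,\qquad \eta=Y(\xi,x)Y(\xi^*,-x)\Omega,
\ee
where $x=\frac{1-r}{1+r}$ and $y=x^2$. Write $\langle\cdot\rangle$ for
normalized expectation values in $\eta\in\DD$. Since
$x\partial_x\eta=(D-2\Delta)\eta$, we get
\be\label{meanD}
 \langle D\rangle=2\Delta\,\frac{1+y}{1-y}+y\partial_y\log Z .
\ee
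The symmetric position of the two points gives
$L_n\eta=x^n(L_0+2nk)\eta$ for even $n>0$, and likewise for $\bar L_n$.

The operator $6L_0-4(L_2+L_{-2})+L_4+L_{-4}$ is the stress tensor on
the circle, smeared with $16\sin^4\vartheta$. By (\ref{qei}) and a
partition of unity into squares, it is bounded below. Adding its barred
counterpart, we find
\[
 2(1-y)(3-y)\langle D\rangle-16\Delta\,y(2-y)\geq-C_0 ,
\]
with $C_0\geq0$ independent of $\xi$ and $y$. Inserting (\ref{meanD}),
this becomes
\[
 -2(1-y)(3-y)\,y\partial_y\log Z\leq12\Delta(1-y)^2+C_0 .
\]
Now $-(1-y)y\partial_y=\frac{1-r}{1+r}\,r\partial_r$ and $1-y\leq4r$.
Therefore
\[
 r\partial_r\log Z\leq C_1(1+\Delta r^2)\qquad(r\leq\tfrac12).
\]
At $r=t/R$, the left-hand side is the mean of $2d_O$ with respect to
the weights $|\ell_\xi(O)|^2t^{2d_O}$. By Markov's inequality, the
terms with $d_O\leq C_1(1+t^2)$ contribute at least half of
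$\|\ell_\xi\|_t^2$. There are finitely many of them, and each is
bounded by the Lemma. \QED

\subsection{The vacuum block at large distances}

In this subsection we consider a single Virasoro algebra. Let $V$ be a
normalized primary of weight $h>0$, and $\Ev$ the projection onto the
vacuum module. The Ward identities fix the series
\[
 \Ev Y(V^*,z)V=z^{-2h}\Big(\Omega+\frac{2h}c\,z^2L_{-2}\Omega+\dots\Big)
\]
in terms of $c$ and $h$. For $e\geq0$, let $\ell_e$ be the functional
on the vacuum module with $\ell_e(\Omega)=1$ that satisfies
(\ref{whit}). Define
\[
 \FF_{c,h,e}(v)=\ell_e\big(\Ev Y(V^*,z)V\big)\big|_{z=i(v-i0)} .
\]
This is the thermodynamic limit of the heavy-light vacuum block. Its
convergence is part of the next proof.

\stat{Proposition 4}{For $c\geq3$, $h>0$ and $e\geq0$, and with $g_L$
as in (\ref{W}),
\[
 \lim_{L\to\infty}\iint g_L(v)g_L(v')\,\FF_{c,h,e}(v-v')\,dv\,dv'=0 .
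\]}

\pf Since the block is universal, we may compute it in an auxiliary
theory. Let $\mathcal A$ be the tensor product of the conformal net of
two free currents $J=(J^1,J^2)$ with the Virasoro net of central
charge $c-2\geq1$. Its total stress tensor has central charge $c$, and
is invariant under the group $O(2)$ acting on $J$.

\emph{Step 1: a rotation invariant state.} The vacuum modular group of
an interval algebra of $\mathcal A$ acts by the M\"obius
transformations preserving the interval \cite{BGL}. It therefore
preserves the subalgebra generated by the total stress tensor. By
Takesaki's theorem \cite{Tk}, there is a normal conditional expectation
$\mathcal E$ onto that subalgebra, with $\mathcal E(X)\Omega=\Ev X\Omega$.
This formula shows that the expectations for different intervals are
compatible, commute with translations, and are $O(2)$ invariant.

Choose $\nu\in\RR^2$ with $|\nu|^2=2e$, and let $\sigma$ be the vacuum
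state composed with the shift $J\mapsto J+\nu$. As in \cite{LMR,CLTW},
we extend a state from the subnet by the expectation, and put
$\chi=\sigma\circ\mathcal E$. This state is locally normal on the line,
and invariant under translations and under $O(2)$.

To compute it, introduce unitaries $U(\rho)$, for
$\rho\in C_c^\infty(\RR,\RR^2)$, with the Weyl relations
\be\label{weyl}
 U(\rho)U(\rho')=
 e^{\frac{i\pi}2\iint{\rm sgn}(v-v')\,\rho(v)\cdot\rho'(v')}\,
 U(\rho+\rho').
\ee
The \emph{charge} of $U(\rho)$ is $\int\rho$. The neutral ones are the
elements $e^{-iJ(f)}$ of $\mathcal A$ with $df/dv=\rho$. Their vacuum
expectation values are
$\omega(U(\rho))=\exp\frac12\iint\rho(v)\cdot\rho(v')\log|v-v'|$.

Let $\Dm$ be the vacuum modular operator of the interval $(-1,1)$. By
the geometric action, $\Dm^{1/4}$ moves the point $v$ to
$\frac{v+i}{1+iv}$, whose radial coordinate is $iv$. Thus, for neutral
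$\rho$ supported in $(-1,1)$,
\be\label{radial}
 \Dm^{1/4}U(\rho)\Omega=\omega(U(\rho))\,
 \exp\Big(\sum_{n\geq1}\frac1n\int(iv)^n\rho(v)\,dv\cdot J_{-n}\Big)\Omega .
\ee
It follows that
$\sigma(X)=\langle e^{\nu\cdot J_{-1}}\Omega,\Dm^{1/4}X\Omega\rangle$
if $X$ is such a Weyl operator times an element of the second tensor
factor. By normality, this holds for all $X\in\mathcal A((-1,1))$. The
vector $e^{\nu\cdot J_{-1}}\Omega$ is an eigenvector of $L_n$, $n\geq1$,
with eigenvalue $\delta_{n,2}\,e$. It therefore represents $\ell_e$ on
the vacuum module. In particular $\|\ell_e\|_t<\infty$ for all $t$, so
the series for $\FF_{c,h,e}$ converges. We obtain
\be\label{chi}
 \chi(X)=\ell_e\big(\Ev\Dm^{1/4}X\Omega\big).
\ee

\emph{Step 2: the block as a two-point function.} Extend $\chi$ from
the neutral Weyl operators to all of them, by zero on the charged ones.
This is again an invariant state. Let $\Psi$ be its GNS vector. Fix
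$\alpha\in\RR^2$ with $|\alpha|^2=2h$ and an approximate identity
$\delta_\eps\geq0$, and put
\[
 V_\eps(v)=e^{-h\iint\delta_\eps(s)\delta_\eps(s')\log|s-s'|}\;
 U\big(\alpha\,\delta_\eps(\cdot-v)\big).
\]
Then
\[
 \omega\big(V_\eps(v)^*V_{\eps'}(v')\big)=
 e^{-2h\iint\delta_\eps(s)\delta_{\eps'}(s')\log i(v+s-v'-s'-i0)} .
\]
For ${\rm Im}(v-v')<0$, this is holomorphic and bounded by
$|{\rm Im}(v-v')|^{-2h}$. So it converges as a distribution to
$(i(v-v'-i0))^{-2h}$ when $\eps,\eps'\to0$. The exponential vector in
(\ref{radial}) converges smoothly in $v,v'\in(-1,1)$. The product of
the two limits is the usual expression for $Y(V^*,iv)Y(V,iv')\Omega$,
where $V$ is the vertex operator of charge $\alpha$, a primary of
weight $h$. By (\ref{chi}) and $\ell_e\circ L_{-1}=0$,
\[
 \chi\big(V_\eps(v)^*V_{\eps'}(v')\big)\to\FF_{c,h,e}(v-v') .
\]
A dilation only rescales $\nu$, so this holds on every bounded
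interval.

Hence the vectors $V_\eps(g)\Psi$ converge, and the double integral in
the Proposition is the squared norm of the average of the translates of
their limit. Let $E_0$ now be the projection onto the translation
invariant vectors of this representation. By the mean ergodic theorem,
it remains to show that $E_0U(\rho)\Psi=0$ if $\rho$ has charge
$\alpha$.

\emph{Step 3: absence of long-range order.} We use the principle that
mutually non-local order parameters exclude each other, cf.\ \cite{Le}.
Let $X=E_0U(\rho)E_0$ and $X'=E_0U(\rho')E_0$, with charges $\alpha$
and $\beta$. Average the translates of $U(\rho')$ towards $+\infty$, or
towards $-\infty$, and use (\ref{weyl}). This gives
\[
 XX'=e^{-i\pi\alpha\cdot\beta}X'X\quad\hbox{and}\quad
 XX'=e^{i\pi\alpha\cdot\beta}X'X .
\]
So $XX'=0$ unless $\alpha\cdot\beta\in\ZZ$.

Let $X_\vartheta$ be obtained from $X$ by rotating $\rho$ through the
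angle $\vartheta$. For $\vartheta\neq\vartheta'$ in a small interval,
$2h\cos(\vartheta-\vartheta')\notin\ZZ$, so
$X_\vartheta X_{\vartheta'}^*=0$. The positive contractions
$X_\vartheta^*X_\vartheta$ thus have orthogonal supports, and
$\sum_\vartheta\|X_\vartheta\Psi\|^2\leq1$. By $O(2)$ invariance, the
infinitely many terms of this sum are equal. They must vanish. \QED

\subsection{Verification of eigenstate thermalization}

We say that a theory has \emph{no additional currents} if every primary
field $\phi\neq1$ has $h>0$ and $\bar h>0$.

\stat{Proposition 5}{Assume (A1)--(A3), and let $\phi\neq1$ be a
primary field. Suppose that

(i) $h\notin\ZZ$, or that

(ii) there are no additional currents and $\max(c,\bar c)\geq3$.

\noindent Then $\Delta^{-(h+\bar h)/2}\,C_{\xi\phi\xi}\to0$ along every
sequence of primary unit vectors $\xi$ with $\Delta\to\infty$.}

\pf Take $\phi$ hermitian and normalized. If the claim fails, then
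(\ref{onept}) and the Lemma following it provide a stationary limit
state $\psi$ with $\psi(\phi)\neq0$. In case (i), this contradicts
Prop.~2.

In case (ii), we may assume $\bar c\geq3$, exchanging $u$ and $v$ if
necessary. For ${\rm Im}\,u,{\rm Im}\,v<0$, the OPE reads
\be\label{ope}
 \omega_\xi\big(\phi(u,v)\phi(0,0)\big)=\sum_OC_O\,\ell_\xi(O)\,
 (iu)^{h_O-2h}(iv)^{\bar h_O-2\bar h},
\ee
with $C_O=\langle O,Y(\phi,1)\phi\rangle$. By (A1),
$\sum_O|C_O|^24^{-d_O}<\infty$. For $|u|,|v|\leq t$, the sum of the
absolute values in (\ref{ope}) is therefore at most
$C\,\|\ell_\xi\|_{2t}\,|u|^{-2h}|v|^{-2\bar h}$.

By Prop.~3 at the radius $4t$, we have $\ell_\xi\to\ell$ in the norm
$\|\cdot\|_{2t}$. So we may pass to the limit in (\ref{ope}), including
the boundary values. The flows preserving $\omega_\xi$ restore the
position of the second field. Hence the two-point function of $\psi$ is
given by (\ref{ope}), with $\ell$ in place of $\ell_\xi$.

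Now replace $u$ by $\lambda u$, multiply by $\lambda^{2h}$, and let
$\lambda\to0$. By the same majorant, only the terms with $h_O=0$
survive. As there are no additional currents, these $O$ span the vacuum
module of the $\bar L_n$. By (\ref{whit}),
\[
 \lim_{\lambda\to0}\|\phi(f_\lambda\otimes g_L)\Psi\|^2
 =C_f\iint g_L(v)g_L(v')\,\FF_{\bar c,\bar h,\bar e}(v-v')\,dv\,dv' ,
\]
where $C_f$ does not depend on $L$. For every $L$, we have
$W(f_\lambda)\Psi=E_0\,\phi(f_\lambda\otimes g_L)\Psi$. So the
right-hand side bounds $\limsup_{\lambda\to0}\|W(f_\lambda)\Psi\|^2$.
By Prop.~4 it tends to zero as $L\to\infty$, contradicting
(\ref{ident}). \QED

\stat{Corollary}{Suppose that Prop.~5 applies to every primary
$\phi\neq1$. Let $\Delta\to\infty$ with $4k/\Delta\to e$ and
$4\bar k/\Delta\to\bar e$. Let $\ell_{e,\bar e}$ be equal to
$\ell_e\otimes\ell_{\bar e}$ on the vacuum family, and zero on all other
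families. Then
\[
 \|\ell_\xi-\ell_{e,\bar e}\|_t\to0\qquad\hbox{for every }t>0 .
\]}

\pf By Prop.~5 and (\ref{whit}), every pointwise limit of the
$\ell_\xi$ equals $\ell_{e,\bar e}$. Prop.~3 at the radius $2t$ makes
the tails of the series uniformly small. \QED

The functional $\ell_{e,\bar e}$ is the universal state proposed in
\cite{LDL2}. By the OPE and the Cauchy--Schwarz inequality, all
Euclidean correlation functions in $\omega_\xi$ converge to those of
this state. The Corollary also shows that in the four-point function
$Z$ of $\xi$ itself, at cross ratios of order $1/\Delta$, the sum of
all non-vacuum blocks tends to zero.

\stat{Remark}{Neither condition in (ii) can simply be omitted. A free
current has expectation value of order $\sqrt\Delta$ in the primaries
of large charge. For the condition on $c$, consider the fixed points of
the diagonal $SU(2)$ in the level one $SU(2)$ model. This theory has
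$c=\bar c=1$ and no additional currents. Its primaries have weights
$(j^2,j^2)$, $j=0,\frac12,1,\dots$, and in these the field
$\sum_aJ^a\bar J^a$ has diagonal structure constants proportional to
$j(j+1)$. So (\ref{eth}) fails.}

\section{Loose ends}

We have found two obstructions to a stationary expectation value of a
primary field. The first comes from locality and the lower bound on the
energy density: the light ray average of the field must behave like a
current, and so must have integer weight. The second is that such a
current has to be transported along the light ray by the chiral algebra
of the opposite chirality. In the limit of heavy primary states, the
Virasoro algebra with central charge at least $3$ cannot do this.

Two kinds of questions remain.

First, the range of Prop.~5(ii) is presumably not optimal. We expect it
to hold for all $c>1$. The only missing case is that of integer weights
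with $1<c<3$, and the only missing ingredient is Prop.~4 in this range.
One would also like to have (ii) for all stationary states, which
requires a substitute for Prop.~3, and to derive the energy bounds
(A3) from (A1). We add that theories with $c>1$ and no additional
currents are expected to exist in abundance, but we know of no rigorous
construction of one. Case (i) does not depend on their existence.

Second, the proof proceeds by contradiction in a limit state, and gives
no rate. The full hypothesis of \cite{LDL1,LDL2} predicts that
$C_{\xi\phi\xi}$ is exponentially small in $\sqrt\Delta$, and it also
describes the off-diagonal matrix elements. We have proved neither of
these finer statements. They may well require a dynamical assumption,
which thermalization in the thermodynamic limit does not.

\end{document}
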